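\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}
\title{VOLUME-MINIMIZING CYCLES IN COMPLEX QUADRICS AND OTHER HERMITIAN SYMMETRIC SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\begin{document}

\maketitle
\begin{abstract}
Put $\theta_m=m!/(2m-1)!!$, where $m\geq2$. We prove that a real
$(m,m)$-form whose eigenvalues lie in $[1-2\theta_m,1]$ has comass at
most one, and that this interval is optimal. We use this to find the
least mass, and all minimizing integral cycles, in every homology
class of a complex quadric of dimension at least three and in every
four-dimensional class of a complex Grassmannian. We also find the
least mass in dimensions $6$, $8$ and $10$, respectively, for
$SO(2n)/U(n)$ and the two exceptional Hermitian symmetric spaces.
\end{abstract}

\section{Introduction}

Every integral homology class of a compact Riemannian manifold
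contains a cycle of least mass. There are few manifolds in which these
cycles are known in all classes. The usual way to recognize one is to
find a calibration, that is, a closed form of comass one which
restricts to the volume form of the cycle \cite{HL}. The basic example
comes from Wirtinger's inequality. Federer \cite{Federer1} and King
\cite{King} drew the following conclusion from it.

\medskip\noindent
\textbf{Theorem A.} \emph{In a compact K\"ahler manifold, an effective
analytic cycle has least mass in its homology class, and every other
minimizing integral cycle in that class is an effective analytic
cycle.}
\medskip

This accounts for all classes of $\mathbb{C}P^n$. By tracing the
second variation over a finite-dimensional space of vector fields,
Lawson and Simons \cite{LS} obtained a stronger statement there.

\medskip\noindent
\textbf{Theorem B.} \emph{Every stable integral cycle in
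$\mathbb{C}P^n$ is an integer combination of algebraic subvarieties.}
\medskip

In a Hermitian symmetric space of higher rank, a class may have
Schubert coefficients of both signs. Theorem A then gives no
information. The simplest case is the quadric
$Q^{2m}\subset\mathbb{C}P^{2m+1}$, which is the Grassmannian of
oriented $2$-planes in $\mathbb{R}^{2m+2}$. Its middle homology is
generated by the classes $\ell,\ell'$ of its two families of linear
$m$-spaces, and $\ell-\ell'$ is represented by a round totally geodesic
sphere, which we call a real sphere. Gluck, Morgan and Ziller
\cite{GMZ} studied minimizing cycles in Grassmannians and settled the
case $m=2$.

\medskip\noindent
\textbf{Theorem C.} \emph{For integers $a\geq b\geq0$, the least mass
in the class $a\ell-b\ell'$ of $Q^4$ is attained by $b$ real spheres
together with $a-b$ linear planes.}
\medskip

The calibration in Theorem C is the quaternionic $4$-form of
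$Q^4=G_2(\mathbb{C}^4)$; see also Berger \cite{Berger} and Tasaki
\cite{Tasaki}. No such form is available in higher quadrics or in
general Grassmannians. Using the Euler form, Gluck, Mackenzie and
Morgan \cite{GMM} treated the multiples of $\ell-\ell'$.

\medskip\noindent
\textbf{Theorem D.} \emph{A real sphere in $Q^{2m}$ has least mass in
its homology class.}
\medskip

As far as we know, the classes $a\ell-b\ell'$ with $a>b>0$ have not
been treated for $m\geq3$. In this paper we settle them, and we solve
the same problem in the first dimension with Betti number two for four
further families of spaces. Section 2 fixes notation and contains the
lemmas. In Section 3 we prove that a real $(m,m)$-form with eigenvalues
in $[1-2\theta_m,1]$ has comass at most one, where
\[
\theta_m=\frac{m!}{(2m-1)!!}=2^m\binom{2m}{m}^{-1},
\]
and we show by an example that the constant is sharp. This gives a
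lower bound for the mass of any $2m$-cycle in any irreducible Hermitian
symmetric space of compact type. We show that the bound is attained in
$Q^{2m}$, and in dimensions $4,6,8,10$ in the complex Grassmannians,
in $SO(2n)/U(n)$ and in the two exceptional spaces, respectively. For
quadrics and Grassmannians we then determine all minimizers. Our
results concern homological minimality; we do not classify stable
cycles.

\section{Notations and lemmas}

Throughout, $m\geq2$, $\theta=\theta_m$ and $i=\sqrt{-1}$. Note that
$0<\theta<1$. A cycle is a closed normal current, and $\mathbf{M}$
denotes mass.

Let $V$ be a Hermitian vector space of complex dimension $N\geq m$,
with Euclidean metric $g$ and K\"ahler form
$\omega=\frac i2\sum dz_A\wedge d\bar z_A$. Write $\Lambda^mV$ for the
complex exterior power. Its dual is the space of $(m,0)$-forms, which
we metrize so that the forms $dz_{A_1}\wedge\cdots\wedge dz_{A_m}$,
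$A_1<\cdots<A_m$, are orthonormal. As in Harvey--Knapp \cite{HK},
every real $(m,m)$-form can be written
\begin{equation}\label{diag}
\psi=\frac{i^{m^2}}{2^m}\sum_a\lambda_a\,\alpha_a\wedge\bar\alpha_a,
\end{equation}
where $\{\alpha_a\}$ is a unitary basis of $(m,0)$-forms and the
$\lambda_a$ are real. We call the $\lambda_a$ the eigenvalues of
$\psi$. If they all equal $1$, then $\psi=\omega^m/m!$. On a complex
$m$-plane with unit Pl\"ucker vector $\zeta\in\Lambda^mV$, the value of
$\psi$ is $\sum_a\lambda_a|\alpha_a(\zeta)|^2$. For a subspace
$U\subset\Lambda^mV$, let $\psi_U$ be the form with eigenvalue $1$ on
$U$ and $0$ on $U^\perp$.

Let $\xi\subset V$ be an oriented real $2m$-plane. Choose an oriented
orthonormal basis $e_1,\dots,e_{2m}$ of $\xi$ with
\[
\omega|_\xi=\sum_{j=1}^m c_j\,e^{2j-1}\wedge e^{2j},\qquad |c_j|\leq1,
\]
and set $y_j=1-c_j^2$. Then
\begin{equation}\label{pf}
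\frac{\omega^m}{m!}(\xi)=c_1\cdots c_m.
\end{equation}
Put $\xi_{\mathbb C}=\xi\otimes\mathbb{C}$, and let
$Z:\xi_{\mathbb C}\to V$ be the complex linear extension of the
inclusion. We also write $Z$ for the induced map on $\Lambda^m$. The
Hermitian Gram matrix of $e_1,\dots,e_{2m}$ in $V$ has eigenvalues
$1\pm c_j$. So $Z$ is injective if all $|c_j|<1$, and isometric if all
$c_j=0$.

The Hodge star of $\xi$ splits $\Lambda^m\xi_{\mathbb C}$ into two
eigenspaces $\Lambda_\pm$ of equal dimension. For a complex-valued
$m$-form $\beta$ on $\xi$, write $\beta=\beta^++\beta^-$, where
$\beta^\pm$ vanishes on $\Lambda_\mp$. The Hermitian form
$i^{m^2}(\beta\wedge\bar\gamma)(\xi)$ is represented by a unitary
multiple of the Hodge star, so its eigenvalues are $\pm1$. We label
$\Lambda_\pm$ so that
\begin{equation}\label{star}
i^{m^2}(\beta\wedge\bar\beta)(\xi)=|\beta^+|^2-|\beta^-|^2 .
\end{equation}
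A subspace of $\xi_{\mathbb C}$ is called null if the complex bilinear
extension of $g$ vanishes on it. Every null vector lies in a null
$m$-plane. The Hodge star takes a plane to its orthogonal complement
for the bilinear form. Hence an $m$-plane is null exactly when its
Pl\"ucker vector lies in $\Lambda_+$ or in $\Lambda_-$. These two
cases give the two families of null $m$-planes.

The first lemma computes a trace over a basis of ambient forms. It
plays the part which the trace over ambient vector fields plays in
\cite{LS}. We write $\sigma_r$ for the $r$-th elementary symmetric
function.

\medskip\noindent
\textbf{Lemma 2.1.} \emph{Let $\{\alpha_a\}$ be a unitary basis of
$(m,0)$-forms and let $\beta_a=\alpha_a|_\xi$. Then}
\[
2^{-m}\sum_a|\beta_a|^2=\sum_{0\leq r\leq m/2}4^{-r}\binom{m-r}{r}\sigma_r(y_1,\dots,y_m).
\]
\textbf{Proof.} For $j_1<\cdots<j_m$, the sum
$\sum_a|\alpha_a(e_{j_1},\dots,e_{j_m})|^2$ is the corresponding
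principal minor of the Gram matrix. So $\sum_a|\beta_a|^2$ is the
$m$-th elementary symmetric function of the numbers $1\pm c_j$. This
is the coefficient of $t^m$ in
\[
\prod_{j=1}^m\big(1+(1+c_j)t\big)\big(1+(1-c_j)t\big)=\prod_{j=1}^m(1+2t+y_jt^2).
\]
A term of degree $m$ uses $r$ factors $y_jt^2$, $r$ factors $1$ and
$m-2r$ factors $2t$. The coefficient is therefore
$\sum_r2^{m-2r}\binom{m-r}{r}\sigma_r(y_1,\dots,y_m)$. \qed

\medskip\noindent
\textbf{Lemma 2.2.} \emph{For $0\leq y\leq1$, let
\[
p(y)=\sum_{0\leq r\leq m/2}4^{-r}\binom{m-r}{r}\binom mr y^r,\qquad
f(y)=(1-\theta)(1-y)^{m/2}+\theta p(y).
\]
Then $f\leq1$. If $m\geq3$, equality holds only at $y=0$ and $y=1$.}

\medskip\noindent
\textbf{Proof.} We have $p(0)=1$. By the expansion above with all
$y_j=1$, the number $2^mp(1)$ is the coefficient of $t^m$ in
$(1+t)^{2m}$, so $p(1)=1/\theta$. Thus $f(0)=f(1)=1$. The polynomial
$p$ has nonnegative coefficients, so it is convex on $[0,1]$. The
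function $(1-y)^{m/2}$ is convex, and strictly convex if $m\geq3$.
\qed
\medskip

Now let $X=G/K$ be an irreducible Hermitian symmetric space of compact
type, with $G$ compact and connected, and let $V=T_oX$. We scale the
metric so that a Schubert line has area $\pi$. A linear $m$-space in
$X$ then has volume
\[
v_m=\frac{\pi^m}{m!}.
\]
Every $K$-invariant form on $V$ extends to a parallel, hence closed,
form on $X$. The Schubert varieties $X_\lambda$ of complex dimension
$m$ form a basis of $H_{2m}(X;\mathbb{Z})$. We need the following
theorem of Kostant \cite{Kostant1,Kostant2}; see also Bryant
\cite{Bryant}.

\medskip\noindent
\textbf{Theorem 2.1.} \emph{There is a decomposition
$\Lambda^mV=\bigoplus_\lambda U_\lambda$ into pairwise inequivalent
irreducible $K$-modules, indexed by the Schubert varieties of complex
dimension $m$, such that $\int_{X_\mu}\psi_{U_\lambda}=0$ for
$\mu\neq\lambda$.}
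\medskip

Since $\sum_\lambda\psi_{U_\lambda}=\omega^m/m!$, it follows that
\begin{equation}\label{dual}
\int_{X_\mu}\psi_{U_\lambda}=\delta_{\lambda\mu}\,{\rm vol}(X_\lambda).
\end{equation}

We shall consider the following pairs $(X,m)$:
\begin{equation}\label{list}
\begin{array}{l|c}
X&m\\ \hline
Q^{2m}& m\geq2\\
G_k(\mathbb{C}^n),\quad 2\leq k\leq n-2&2\\
SO(2n)/U(n),\quad n\geq4&3\\
E_6/Spin(10)\cdot U(1)&4\\
E_7/E_6\cdot U(1)&5
\end{array}
\end{equation}
In each case $2m$ is the least dimension in which the Betti number
exceeds one, and $b_{2m}(X)=2$. The marked Dynkin diagram of $X$
contains the marked diagram of $Q^{2m}$, of type $D_{m+1}$, where
$D_3=A_3$. The corresponding subgroup of $G$ has an orbit
$Q\cong Q^{2m}$ which is a Schubert variety of $X$. The induced metric
on $Q$ is invariant and gives lines area $\pi$, so it is the standard
one. The two Schubert varieties of $Q$ of complex dimension $m$ are
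linear spaces, and they are Schubert varieties of $X$. Their classes
$\ell,\ell'$ therefore form a basis of $H_{2m}(X;\mathbb{Z})$. For the
Grassmannian, $Q$ is a standard $G_2(\mathbb{C}^4)$.

Write
\[
Q^{2m}=\{[x+iw]:\ x,w\in\mathbb{R}^{2m+2}\mbox{ orthonormal}\}.
\]
If $\Pi$ denotes orthogonal projection onto
$\{x,w\}^\perp\cong\mathbb{R}^{2m}$, a tangent vector is represented
by $(\Pi dx+i\,\Pi dw)/\sqrt2\in\mathbb{C}^{2m}$. Rotating the frame
$(x,w)$ multiplies this vector by a unit complex number. For a fixed
unit vector $x$, let
\[
S_x=\{[x+iw]:\ w\perp x,\ |w|=1\}.
\]
It is totally geodesic, being a component of the fixed set of the
isometry which composes conjugation with the reflection in $x^\perp$.
A \emph{real sphere} in $X$ is the image of some $S_x\subset Q$ under
an element of $G$.

\medskip\noindent
\textbf{Lemma 2.3.} \emph{A real sphere has volume $2\theta v_m$. With
a suitable orientation, its class is $\ell-\ell'$.}

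\medskip\noindent
\textbf{Proof.} The sphere $S_x$ is round of radius $1/\sqrt2$, so
\[
{\rm vol}(S_x)=2^{-m}\,\frac{2^{m+1}\pi^m}{(2m-1)!!}=2\theta v_m .
\]
Its tangent space is $i\mathbb{R}^{2m}$, on which $\omega$ vanishes.
Hence $[S_x]=j(\ell-\ell')$ for some integer $j$. Let $I$ be an
orthogonal complex structure on $\mathbb{R}^{2m+2}$. The linear space
$\{[u+iIu]:|u|=1\}$ meets $S_x$ only at $[x+iIx]$. Its tangent space
is null for the standard bilinear form on $\mathbb{C}^{2m}$, so the
intersection is transverse. Thus $[S_x]$ has intersection number
$\pm1$ with an integral class of $Q$, and $j=\pm1$. \qed
\medskip

To describe all minimizers we need three further results. Part (i) is
due to Almgren \cite{Almgren,DS}, part (ii) to King \cite{King} and
part (iii) to Gray \cite{Gray}.

\medskip\noindent
\textbf{Theorem 2.2.} \emph{$(i)$ The support of a homologically
minimizing integral $d$-cycle in a compact Riemannian manifold is a
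smooth minimal submanifold outside a closed set of Hausdorff dimension
at most $d-2$.}

\emph{$(ii)$ An integral cycle in a complex manifold whose tangent
planes are almost everywhere complex, with the complex orientation, is
an effective analytic cycle.}

\emph{$(iii)$ A submanifold of a quaternionic K\"ahler manifold whose
tangent spaces are quaternionic subspaces is totally geodesic.}

\section{Minimizing cycles in Hermitian symmetric spaces}

We begin with an extension of Wirtinger's inequality to forms with
pinched eigenvalues.

\medskip\noindent
\textbf{Theorem 3.1.} \emph{Let $\psi$ be a real $(m,m)$-form on $V$
with eigenvalues in $[1-2\theta_m,1]$. Then $\psi(\xi)\leq1$ for every
oriented real $2m$-plane $\xi$. If
$\psi=\psi_U+(1-2\theta_m)\psi_{U^\perp}$ and $\psi(\xi)=1$, then one
of the following holds.}

\emph{$(a)$ The plane $\xi$ is complex, with the complex orientation,
and its Pl\"ucker vector lies in $U$.}

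\emph{$(b)$ The map $Z$ is injective, $Z\Lambda_+\subset U$ and
$Z\Lambda_-\subset U^\perp$. If $m\geq3$, then $Z$ is isometric.}

\medskip\noindent
\textbf{Proof.} In (\ref{diag}), write
$\lambda_a=1-\theta+\theta\varepsilon_a$ with $|\varepsilon_a|\leq1$,
and put $\beta_a=\alpha_a|_\xi$. Let $y=(y_1+\cdots+y_m)/m$. The
arithmetic-geometric mean inequality and Maclaurin's inequality give
\begin{equation}\label{means}
c_1\cdots c_m\leq(1-y)^{m/2},\qquad \sigma_r(y_1,\dots,y_m)\leq\binom mr y^r.
\end{equation}
By (\ref{pf}), (\ref{star}), (\ref{means}) and Lemmas 2.1 and 2.2,
\begin{eqnarray}
\psi(\xi)&=&(1-\theta)\,c_1\cdots c_m+\theta\,2^{-m}\sum_a\varepsilon_a\big(|\beta_a^+|^2-|\beta_a^-|^2\big)\nonumber\\
&\leq&(1-\theta)\,c_1\cdots c_m+\theta\,2^{-m}\sum_a|\beta_a|^2\nonumber\\
&\leq&f(y)\ \leq\ 1.\label{chain}
\end{eqnarray}

Now let $\psi=\psi_U+(1-2\theta)\psi_{U^\perp}$, so that every
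$\varepsilon_a$ is $\pm1$, and suppose that $\psi(\xi)=1$. Then
equality holds throughout (\ref{chain}).

If $y=0$, then $c_1\cdots c_m=1$, so $\xi$ is complex with the complex
orientation. Its Pl\"ucker vector $\zeta$ satisfies
$\sum_a\lambda_a|\alpha_a(\zeta)|^2=1$, which means $\zeta\in U$. This
is (a).

Let $y>0$. If $y=1$, then all $c_j$ vanish. If $y<1$, equality in the
first inequality of (\ref{means}) gives $y_j=y$ for all $j$. In both
cases $|c_j|<1$, so $Z$ is injective. For $m\geq3$, Lemma 2.2 forces
$y=1$, so $Z$ is isometric. Finally, equality in the second line of
(\ref{chain}) gives $\beta_a^-=0$ when $\varepsilon_a=1$, and
$\beta_a^+=0$ when $\varepsilon_a=-1$. The common kernel of the
$\alpha_a$ with $\varepsilon_a=1$ is $U^\perp$, and that of the other
$\alpha_a$ is $U$. Hence $Z\Lambda_-\subset U^\perp$ and
$Z\Lambda_+\subset U$. This is (b). \qed

\medskip
The lower end of the interval cannot be decreased.

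\medskip\noindent
Example 3.1. Take $V=\mathbb{C}^{2m}$ and $\xi=\mathbb{R}^{2m}$, so
that $Z$ is unitary. Let $U=Z\Lambda_+$ and
$\psi=\psi_U+t\,\psi_{U^\perp}$. By (\ref{star}),
\[
\psi(\xi)=2^{-m}\cdot\frac12\binom{2m}{m}(1-t)=\frac{1-t}{2\theta_m}.
\]
This exceeds $1$ whenever $t<1-2\theta_m$.
\medskip

For a class $c=\sum_\lambda a_\lambda[X_\lambda]$, define
\[
A(c)=\sum_{a_\lambda>0}a_\lambda{\rm vol}(X_\lambda),\qquad
B(c)=\sum_{a_\lambda<0}|a_\lambda|\,{\rm vol}(X_\lambda).
\]
\textbf{Theorem 3.2.} \emph{Let $X$ be an irreducible Hermitian
symmetric space of compact type and let $m\geq2$. Every cycle $T$ in a
class $c\in H_{2m}(X;\mathbb{R})$ satisfies
\begin{equation}\label{bound}
\mathbf{M}(T)\geq|A(c)-B(c)|+2\theta_m\min\{A(c),B(c)\}.
\end{equation}
If $(X,m)$ is one of the pairs in $(\ref{list})$, then every integral
class contains an integral cycle for which equality holds. In
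particular, for integers $a\geq b\geq0$, the least mass in the class
$a\ell-b\ell'$ is}
\[
\frac{\pi^m}{m!}\,(a-b)+\frac{2\pi^m}{(2m-1)!!}\,b.
\]
\textbf{Proof.} Replacing $c$ by $-c$, we may assume that
$A(c)\geq B(c)$. Let $U$ be the sum of the $U_\lambda$ with
$a_\lambda\geq0$, and put
\begin{equation}\label{Phi}
\Phi=\psi_U+(1-2\theta)\psi_{U^\perp}.
\end{equation}
This form is invariant, hence closed, and its comass is at most one by
Theorem 3.1. By (\ref{dual}),
\[
\mathbf{M}(T)\geq T(\Phi)=A(c)-(1-2\theta)B(c),
\]
which is (\ref{bound}).

Let $(X,m)$ be in (\ref{list}). If the two coefficients of $c$ have
the same sign, a combination of linear spaces gives equality.
Otherwise, after changing sign or exchanging $\ell$ and $\ell'$, we
have $c=a\ell-b\ell'$ with $a\geq b>0$. By Lemma 2.3, the sum of $b$
real spheres and $a-b$ linear spaces of class $\ell$ represents $c$.
Its mass is at most $(a-b)v_m+2\theta bv_m$, which is the right side
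of (\ref{bound}). \qed

\medskip
Next we find all minimizers in the first two families of
(\ref{list}). If the two coefficients of the class have the same sign,
Theorem A applies. So it is enough to consider the following classes.

\medskip\noindent
\textbf{Theorem 3.3.} \emph{Let $X=Q^{2m}$ with $m\geq2$, or let
$X=G_k(\mathbb{C}^n)$ with $2\leq k\leq n-2$ and $m=2$. Let
$a\geq b>0$ be integers. An integral cycle $T$ in the class
$a\ell-b\ell'$ has least mass if and only if
\[
T=S_1+\cdots+S_b+C,
\]
where each $S_j$ is a real sphere of class $\ell-\ell'$ and $C$ is an
effective algebraic cycle of class $(a-b)\ell$.}

\medskip\noindent
\textbf{Proof.} Such a sum is minimizing by Theorem 3.2. Conversely,
let $T$ be minimizing, and let $\Phi$ be the form (\ref{Phi}), where
now $U$ is the component belonging to $\ell$. Then
$T(\Phi)=\mathbf{M}(T)$, so $\Phi=1$ on the oriented tangent planes of
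the regular set of $T$. Let $\Sigma$ be a connected component of the
regular set. It is real analytic, being minimal in an analytic metric.
We claim:
\begin{equation}\label{claim}
\mbox{if $\Sigma$ is not complex, then it lies in a real sphere.}
\end{equation}
By analyticity, it suffices to prove this for some nonempty open
subset of $\Sigma$. We may therefore shrink $\Sigma$ freely, and
assume that case (b) of Theorem 3.1 holds at all of its points. Thus
$Z$ is injective. It maps the two families of null $m$-planes of
$\xi_{\mathbb C}$ to planes with Pl\"ucker vectors in $U$ and in
$U^\perp$, respectively.

\medskip\noindent
\emph{Case 1: $X=Q^{2m}$ with $m\geq3$.} Here $V=\mathbb{C}^{2m}$
carries the standard bilinear form $q$, and $U,U^\perp$ are the two
eigenspaces of its Hodge star. So $Z$ maps null $m$-planes to $q$-null
planes. Hence the pull-back of $q$ vanishes on the null cone of $g$,
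and it equals $\mu g$ for some $\mu\in\mathbb{C}$. Since $Z$ is
unitary, $|\mu|=1$. A vector $v$ with $q(v,v)=|v|^2$ is real. It
follows that $\xi=\mu^{1/2}\mathbb{R}^{2m}$.

We can therefore choose a smooth local frame $(x,w)$ along $\Sigma$ in
which $\xi=i\mathbb{R}^{2m}$, that is, $\Pi dx=0$. Then $dx=\eta\,w$
for a $1$-form $\eta$ on $\Sigma$. Differentiating and applying $\Pi$
gives $\eta\wedge\Pi dw=0$. As $\Pi dw$ is injective, $\eta=0$. So $x$
is constant and $\Sigma\subset S_x$.

\medskip\noindent
\emph{Case 2: $X=G_k(\mathbb{C}^n)$.} This includes
$Q^4=G_2(\mathbb{C}^4)$. At a point $E$, put $F=E^\perp$. Then
$V={\rm Hom}(E,F)$, and $U,U^\perp$ are, in some order,
\[
S^2E^*\otimes\Lambda^2F\quad\mbox{and}\quad\Lambda^2E^*\otimes S^2F.
\]
Let $u,v\in V$ be independent. The first component of $u\wedge v$
vanishes exactly when $u(e)\wedge v(e)=0$ for all $e\in E$. If $u$ had
rank at least two, this would force $v$ to be a multiple of $u$, and
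the same holds with $u$ and $v$ exchanged. So $u$ and $v$ have the
same one-dimensional image. Dually, if the second component vanishes,
then $u$ and $v$ have the same hyperplane as kernel.

Identify $\xi$ isometrically with $\mathbb{H}$, so that
$\xi_{\mathbb C}=\mathbb{H}\oplus i\mathbb{H}$ is the space of complex
$2\times2$ matrices and $g$ complexifies to the determinant. The null
planes consist of the matrices with a given image line, or of those
with a given kernel line. We choose the orientation of the
identification so that $Z$ respects these two types. Then, for bases
$f_j$ of $\mathbb{C}^2$ and $\epsilon_l$ of its dual,
\[
Z(f_j\otimes\epsilon_l)=\mu_{jl}\,p_j\otimes r_l,\qquad p_j\in F,\quad r_l\in E^*.
\]
Since $Z$ is injective, $p_1,p_2$ are independent, and so are
$r_1,r_2$. The image of $(f_1+f_2)\otimes(\epsilon_1+\epsilon_2)$ has
rank one, so $\det(\mu_{jl})=0$. Consequently
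\begin{equation}\label{PR}
Z(x)=PxR,\qquad \xi=P\,\mathbb{H}\,R,
\end{equation}
with $P:\mathbb{C}^2\to F$ injective and $R:E\to\mathbb{C}^2$
surjective.

We show that $\Sigma$ lies in a $G_2(\mathbb{C}^4)$. The common kernel
$E_0=\ker R$ of the elements of $\xi$ forms a subbundle of $E$ along
$\Sigma$. If $s$ is a local section of $E_0$, then $ds$ takes values
in $E$. The $F$-component of the equation $d(ds)=0$ says that
$u(ds(v))=v(ds(u))$ for all $u,v\in\xi$. Putting
$\tau(x)=R\,ds(PxR)\in\mathbb{C}^2$, we get
\[
x\,\tau(x')=x'\,\tau(x)\qquad\mbox{for all }x,x'\in\mathbb{H}.
\]
Hence $\tau(x)=x\,\tau(1)$ and $(xx'-x'x)\tau(1)=0$. Nonzero
quaternions are invertible, so $\tau=0$. Thus $ds$ takes values in
$E_0$, and $E_0$ is a constant subspace of $\mathbb{C}^n$. Exchanging
$E$ and $F$, we see that $F_0=\ker P^*\subset F$ is also constant. So
$\Sigma$ lies in
$\{E:E_0\subset E\subset F_0^\perp\}\cong G_2(\mathbb{C}^4)$. We may
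now assume that $E$ and $F$ have dimension two.

Write $P^*P=b_0+ib_1$ and $RR^*=d_0+id_1$, where $b_0,d_0>0$ and
$b_1,d_1$ are imaginary quaternions. For $x,x'\in\mathbb{H}$,
\[
{\rm Re}\,{\rm tr}\big(PxR\,(Px'R)^*\big)=b_0d_0\,{\rm tr}(x\bar x')-{\rm tr}(b_1xd_1\bar x').
\]
The left side is a multiple of the standard inner product on
$\mathbb{H}$. So the map $x\mapsto b_1xd_1$ is a real multiple of the
identity. It is also traceless. Therefore $b_1=0$ or $d_1=0$. In other
words, $\xi$ is invariant under $\mathfrak{su}(F)$ or under
$\mathfrak{su}(E)$. Both conditions are closed, so one of them holds
on a nonempty open subset of $\Sigma$. By symmetry we may assume that
it is the second. Now $\mathfrak{su}(E)$ defines a quaternionic
K\"ahler structure on $G_2(\mathbb{C}^4)$. By Theorem 2.2(iii),
$\Sigma$ is totally geodesic.

In particular, $\xi$ is invariant under the curvature tensor, which up
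to a constant factor is
\[
(u,v,w)\longmapsto uv^*w+wv^*u-vu^*w-wu^*v.
\]
Since $d_1=0$, we may take $R$ to be the identity in a unitary basis
of $E$. Let $j$ be a unit imaginary quaternion orthogonal to $b_1$,
and take $u=w=P$ and $v=Pj$. The curvature expression becomes
\[
P\big(-3j\,P^*P-P^*P\,j\big)=P\big(-4b_0\,j-2i\,jb_1\big).
\]
This lies in $P\,\mathbb{H}$ only if $b_1=0$. So both $P$ and $R$ in
(\ref{PR}) are multiples of unitary maps. The planes of this form make
up one orbit of the isotropy group $S(U(2)\times U(2))$. A real sphere
in this $G_2(\mathbb{C}^4)$ is calibrated by $\Phi$ and is not
complex, so the same argument puts its tangent planes in that orbit.
Hence $\Sigma$ is tangent at one point to a real sphere. Both are
totally geodesic, so $\Sigma$ lies in that sphere. This proves
(\ref{claim}).

\medskip
We now assemble the components. The boundary of the current
$[\![\Sigma]\!]$ is a flat $(2m-1)$-chain supported in the singular
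set of $T$. By Theorem 2.2(i) and Federer's support theorem
\cite[4.1.20]{Federer2}, it vanishes. If $\Sigma$ lies in a real
sphere, the constancy theorem shows that $[\![\Sigma]\!]$ is the whole
sphere. Its class is $\ell-\ell'$, because $\Phi$ is positive on it.
Since $T$ has finite mass, only finitely many spheres occur; let $b'$
be their number, counted with multiplicity.

The remaining components are complex. By Theorem 2.2(ii) and Chow's
theorem, they form an effective algebraic cycle $C$. By Theorem
3.1(a), $\psi_{U^\perp}$ vanishes on $C$. So the class of $C$ is a
multiple of $\ell$, by (\ref{dual}). Comparing classes gives $b'=b$
and $[C]=(a-b)\ell$. \qed

\medskip\noindent
Remark 3.1. Apart from $H_{2m}(Q^{2m};\mathbb{Z})$, each nonzero
homology group of a quadric is generated by a single algebraic cycle.
So Theorems A, 3.2 and 3.3 give the least mass and all minimizers in
every integral class of $Q^n$, $n\geq3$. In the same way they cover
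every class of dimension at most five in every complex Grassmannian.

\medskip\noindent
Remark 3.2. For an integral class, $A(c)$ and $B(c)$ are integer
multiples of $v_m$. Also $2\theta_m<1$ for $m\geq3$. So, in every
irreducible Hermitian symmetric space of compact type and for every
$m\geq3$, a homologically nontrivial integral $2m$-cycle has mass at
least $2\pi^m/(2m-1)!!$. This value is attained by the real spheres
$S^6\subset SO(2n)/U(n)$, $S^8\subset E_6/Spin(10)\cdot U(1)$ and
$S^{10}\subset E_7/E_6\cdot U(1)$.
\medskip

With real coefficients, the same formula holds in the complementary
dimension.

\medskip\noindent
\textbf{Theorem 3.4.} \emph{Let $(X,m)$ be one of the pairs in
$(\ref{list})$, and let $N=\dim_{\mathbb C}X$. The least mass of a
real cycle in a class $c\in H_{2N-2m}(X;\mathbb{R})$ is}
\[
|A(c)-B(c)|+2\theta_m\min\{A(c),B(c)\}.
\]
\textbf{Proof.} Let $U$ be the component of $\Lambda^mV$ belonging to
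$\ell$, and write $\psi=\psi_U$ and $\psi'=\psi_{U^\perp}$. Taking
orthogonal complements of complex planes is induced by an antiunitary
map $\Lambda^mV\to\Lambda^{N-m}V$. A real $(p,p)$-form is determined
by its values on complex planes. Hence $*\psi$ and $*\psi'$ are the
forms attached to the two components of $\Lambda^{N-m}V$ in Theorem
2.1.

Put $s=\langle*\psi,c\rangle$ and $s'=\langle*\psi',c\rangle$. If
$ss'\geq0$, the statement follows from Wirtinger's inequality.
Otherwise we may assume that $s\geq-s'>0$, so that $A(c)=s$ and
$B(c)=-s'$. The Hodge star preserves comass. Pairing with $*\Phi$
therefore gives the lower bound $s+(1-2\theta)s'$.

Let $\xi_0$ be an oriented tangent plane of a real sphere of class
$\ell-\ell'$, and let $\xi_0^\perp$ be its oriented orthogonal
complement. The sphere is homogeneous, so (\ref{dual}) and Lemma 2.3
give $\psi(\xi_0)=-\psi'(\xi_0)=1/(2\theta)$. Define a current by
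\[
W(\eta)=\int_G\eta(\gamma\,\xi_0^\perp)\,d\gamma,
\]
where $d\gamma$ is the Haar probability measure. Its mass is at most
one. It is closed, since it depends only on the $G$-average of $\eta$
and all invariant forms are closed. Moreover
$W(*\psi)=-W(*\psi')=1/(2\theta)$. Add to $2\theta|s'|\,W$ the
multiple of the Schubert variety dual to $*\psi$ which has mass
$s+s'$. The resulting cycle represents $c$ and has mass at most
$s+s'+2\theta|s'|$, which equals the lower bound. \qed
\medskip

Outside the dimensions treated above, (\ref{bound}) is only a lower
bound. For the last three families in (\ref{list}) we have found the
least mass and some minimizers, but we have not shown that there are
no others. We expect that there are none.

\medskip\noindent
\textbf{Conjecture.} \emph{The conclusion of Theorem 3.3 holds for
every pair $(X,m)$ in $(\ref{list})$.}
\medskip

By Theorem 3.1, it would suffice to prove (\ref{claim}) for these
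three families, for submanifolds on which the K\"ahler form vanishes.

\begin{thebibliography}{99}
\bibitem{Almgren} F. J. Almgren, Almgren's Big Regularity Paper, World
Scientific, River Edge, NJ, 2000.
\bibitem{Berger} M. Berger, Du c\^ot\'e de chez Pu, \emph{Ann. Sci.
\'Ecole Norm. Sup.}, {\bf5}(1972), 1-44.
\bibitem{Bryant} R. L. Bryant, Rigidity and quasi-rigidity of extremal
cycles in Hermitian symmetric spaces, arXiv:math/0006186.
\bibitem{DS} C. De Lellis and E. Spadaro, Regularity of area
minimizing currents III: blow-up, \emph{Ann. of Math.},
{\bf183}(2016), 577-617.
\bibitem{Federer1} H. Federer, Some theorems on integral currents,
\emph{Trans. Amer. Math. Soc.}, {\bf117}(1965), 43-67.
\bibitem{Federer2} H. Federer, Geometric Measure Theory,
Springer-Verlag, New York, 1969.
\bibitem{GMM} H. Gluck, D. Mackenzie and F. Morgan, Volume-minimizing
cycles in Grassmann manifolds, \emph{Duke Math. J.}, {\bf79}(1995),
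335-404.
\bibitem{GMZ} H. Gluck, F. Morgan and W. Ziller, Calibrated geometries
in Grassmann manifolds, \emph{Comment. Math. Helv.}, {\bf64}(1989),
256-268.
\bibitem{Gray} A. Gray, A note on manifolds whose holonomy group is a
subgroup of $Sp(n)\cdot Sp(1)$, \emph{Michigan Math. J.},
{\bf16}(1969), 125-128.
\bibitem{HK} R. Harvey and A. W. Knapp, Positive $(p,p)$ forms,
Wirtinger's inequality, and currents, in Value Distribution Theory,
Part A, Dekker, New York, 1974, 43-62.
\bibitem{HL} R. Harvey and H. B. Lawson, Calibrated geometries,
\emph{Acta Math.}, {\bf148}(1982), 47-157.
\bibitem{King} J. R. King, The currents defined by analytic varieties,
\emph{Acta Math.}, {\bf127}(1971), 185-220.
\bibitem{Kostant1} B. Kostant, Lie algebra cohomology and the
generalized Borel-Weil theorem, \emph{Ann. of Math.}, {\bf74}(1961),
329-387.
\bibitem{Kostant2} B. Kostant, Lie algebra cohomology and generalized
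Schubert cells, \emph{Ann. of Math.}, {\bf77}(1963), 72-144.
\bibitem{LS} H. B. Lawson and J. Simons, On stable currents and their
application to global problems in real and complex geometry,
\emph{Ann. of Math.}, {\bf98}(1973), 427-450.
\bibitem{Tasaki} H. Tasaki, Certain minimal or homologically volume
minimizing submanifolds in compact symmetric spaces, \emph{Tsukuba J.
Math.}, {\bf9}(1985), 117-131.
\end{thebibliography}
\end{document}
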